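\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\ep{\epsilon}
\DeclareMathOperator{\dist}{dist}

\title{Arc-smooth functions and the geometry of Jordan domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Boman's theorem, a function on an open set is smooth if it is smooth along all smooth curves. We determine the closed Jordan domains on which this remains true, without any assumption on the boundary. They are characterized by two geometric conditions: a H\"older bound on the inner distance, and accessibility of the points near the boundary by boundedly many polynomial cusps. The characterization comes with a dichotomy. Either every arc-smooth function extends smoothly to the plane and the loss of derivatives is linear, or for each $\alpha>0$ some arc-smooth function is not even $\alpha$-H\"older. The two conditions are sufficient in every dimension.
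\end{abstract}

\maketitle

\section{Introduction}

Let $X\subseteq\R^d$ be closed. We write $\cA^\infty(X)$ for the space of \emph{arc-smooth} functions, i.e., of all $f:X\to\R$ such that $f\circ c$ is $\cC^\infty$ whenever $c:\R\to X$ is $\cC^\infty$. If $f\circ c$ is only required to be $\cC^{n,1}$, we get $\cA^{n,1}(X)$. Following Rainer \cite{Rainer18}, we call $X$ \emph{admissible} if
\[
 \cA^\infty(X)=\cC^\infty(\R^d)|_X .
\]
Boman's theorem \cite{Boman67} says that $\R^d$ is admissible. So are the following closed sets, provided that they are \emph{fat}, i.e., $X=\overline{X^\circ}$:
\begin{enumerate}
\item Convex sets (Kriegl \cite{Kriegl97}).
\item H\"older sets and simple subanalytic sets (Rainer \cite{Rainer18}).
\item Simple compact sets that are definable in a polynomially bounded o-minimal structure and admit smooth rectilinearization (Rainer \cite{Rainer21}).
\end{enumerate}
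Here \emph{simple} means that $X^\circ$ is locally connected at each boundary point. The compact sets in this list are all \emph{uniformly polynomially cuspidal} (UPC) in the sense of \cite{PP86}, and the proofs differentiate $f$ along the cusps. In \cite{Rainer21} the sharpness of the cusps is related to the loss of derivatives, and it is asked whether the UPC assumption can be relaxed.

These are sufficient conditions. In this paper we ask which geometry admissibility \emph{forces}. We give a complete answer for all \emph{closed Jordan domains}, that is, closures of the interiors of arbitrary Jordan curves in $\R^2$.

\subsection{Polynomial accessibility}

Let $X\subseteq \R^d$ be compact and fat. Set
\[
 \delta(x):=\dist(x,\R^d\setminus X),\qquad X_r:=\{x:\delta(x)\ge r\},\qquad I:=[-1,1].
\]
We call $X$ \emph{H\"older connected} if there are $C,\theta>0$ such that any $x,y\in X^\circ$ with $|x-y|\le 1/C$ lie on a path in $X^\circ$ of diameter at most $C|x-y|^\theta$.

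Let $N\ge2$ be an integer and $0<r\le\frac12$. An \emph{$(N,r)$-plot} is a polynomial map $p:I^d\to X$ of degree at most $N$ such that, for some non-empty set $T\subseteq I$ of at most $N$ points,
\begin{equation}\label{eq:plot}
 \delta(p(t))\ge \big(r\dist(t_1,T)\big)^N,\qquad t\in I^d .
\end{equation}
If $p$ depends only on $t_1$, we speak of an \emph{$(N,r)$-arc}. For $E\subseteq X^\circ$ let $\cH_{N,r}(E)$ be the union of $E$ and of all sets $p(I^d)\cap X^\circ$, where $p$ is an $(N,r)$-plot such that $p^{-1}(E)$ is $r^{1/N}$-dense in $I^d$. This operation is increasing in $E$ and in $N$. We call $X$ \emph{polynomially accessible} if, for some $N$, its $N$-th iterate satisfies
\begin{equation}\label{eq:PA}
 X_{r^2}\subseteq \cH_{N,r}^N(X_r)\qquad\text{for all } 0<r\le 1/N .
\end{equation}
Thus one starts from the points of depth at least $r$ and adjoins a plot as soon as the points already obtained are finely distributed in it. Boundedly many rounds must produce all points of depth at least $r^2$. The set $T$ allows a plot to pass through arbitrarily narrow necks.

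In a UPC set each point is the tip of a polynomial arc $h$ of bounded degree with $\delta(h(t))\ge Mt^m$ on $[0,1]$, so that one round suffices.

\subsection{Main results}

\begin{maintheorem}\label{A}
For a closed Jordan domain $X\subseteq\R^2$ the following are equivalent:
\begin{enumerate}
\item $X$ is admissible.
\item There is $p\in\N$ such that $\cA^{pn,1}(X)\subseteq\cC^n(\R^2)|_X$ for all $n\ge1$.
\item There is $\alpha\in(0,1]$ such that every $f\in\cA^\infty(X)$ is $\alpha$-H\"older.
\item $X$ is H\"older connected and polynomially accessible.
\end{enumerate}
\end{maintheorem}

So polynomial cusps are not an artefact of the known proofs: Boman's theorem cannot hold on a Jordan domain without them. The linear loss of derivatives, found for H\"older sets in \cite{Rainer21}, is automatic. And a uniform H\"older exponent for the arc-smooth functions improves itself to smoothness.

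The sufficiency of (4) does not depend on the dimension or on the topology.

\begin{maintheorem}\label{B}
Let $X\subseteq\R^d$ be compact, fat, H\"older connected, and polynomially accessible. Then $X$ is admissible, and there is $p\in\N$ such that $\cA^{pn,1}(X)\subseteq\cC^n(\R^d)|_X$ for all $n\ge1$.
\end{maintheorem}

For instance, the von Koch snowflake is not admissible. A sector that is twisted by the angle $(\log\log\frac1s)^\kappa$ at distance $s$ from its vertex is admissible if and only if $\kappa\le1$. For $0<\kappa\le1$ this is an admissible set that is not UPC; indeed, all its smooth curves are infinitely flat at the vertex.

\subsection{Related results}

The admissible sets are the closed subsets of $\R^d$ that are reflexive as differential spaces; see \cite{BKW}. Uniform boundedness principles for $\cA^\infty(X)$ are studied in \cite{Rainer25}. The closest analogue of Theorem~\ref{A} that we know concerns a different problem, the extension of functions with bounded derivatives. There Whitney's sufficient condition \cite{Whitney34b} was shown by Zobin to be necessary for finitely connected planar domains \cite{Zobin99}, but not in general \cite{Zobin98}. For planar Sobolev extension domains see \cite{SZ,KRZ}.

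The proof of Theorem~\ref{B} builds on the general curve lemma \cite[12.2]{KM97} and on the differentiation along cusps from \cite{Rainer18,Rainer21}. The tools borrowed for the converse are credited where they are used.

\subsection{Outline of the paper}

Theorem~\ref{B} is proved in Section~\ref{sec:suff}. Since (1) and (2) in Theorem~\ref{A} each imply (3), it then remains to show (3) $\Rightarrow$ (4).

In Section~\ref{sec:prep} we turn (3) into an inequality which says that every small piece of $X$ is crossed quickly by some smooth curve. Such a curve may be rigid, since the boundary may touch it from both sides infinitely often. In Section~\ref{sec:flex} we show that many curves between the same two cross-sections of $X$ give rise to a polynomial arc satisfying \eqref{eq:plot}. The curves might, however, all run into different teeth of a comb. This is dealt with in Section~\ref{sec:comb}, by applying the inequality to the teeth. In Section~\ref{sec:proof} we deduce that each thin box in $X$ leads to a much longer or a much wider one, and we iterate. Examples are given in Section~\ref{sec:ex}.

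\subsection{Notation}

We fix a smooth even function $\chi:\R\to[0,1]$ that equals $1$ on $[-\frac14,\frac14]$ and has support in $[-\frac12,\frac12]$. Constants $C$ may change from line to line. The Taylor polynomial of order $\nu$ of $f$ at $z$ is $T^\nu_zf$.

\section{Arc-smooth functions on polynomially accessible sets}\label{sec:suff}

Let $X$ be as in Theorem~\ref{B} and $N$ as in \eqref{eq:PA}. We use two known results. On open sets, $\cA^{n,1}=\cC^{n,1}$ \cite[Theorem 2]{Boman67}. On a closed cusp $H=\{(t,s)\in\R\times\R^d:0\le t\le\ep,\ |s|\le\ep' t^{m}\}$, $m\in\N$, the derivatives of order at most $j$ of any function in $\cA^{2mj,1}(H)$ extend continuously to $H$ \cite[Theorem A]{Rainer21}.

\subsection{Joining points}

A \emph{link} is a path with endpoints in $X^\circ$ obtained by restricting an $(N,r)$-plot, for some $r$, to a segment. By Markov's inequality, the derivatives of all these plots are uniformly bounded. So \eqref{eq:PA} shows that each point of $X_{r^2}$ is joined to $X_r$ by at most $N$ links of length at most $Cr^{1/N}$. Using $r,r^2,r^4,\dots$, we join each $x\in X^\circ$ to $X_r$ by finitely many links whose lengths $\ell_a$ satisfy
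\begin{equation}\label{eq:chain}
 \sum_a \ell_a^{1/k}\le C_k\, r^{1/(Nk)}\qquad\text{for all } k\ge1 .
\end{equation}

\begin{lemma}\label{lem:unif}
Each sequence in $X^\circ$ has a subsequence of the form $c(t_\nu)$, where $c$ is a smooth curve in $X$ and $t_\nu$ converges. If $f\in\cA^{n,1}(X)$ and the curves $c_\nu:I\to X$ are bounded in $\cC^\infty$, with $c_\nu(0)\in X^\circ$, then $(f\circ c_\nu)^{(i)}(0)$ is bounded for $i\le n$.
\end{lemma}

\begin{proof}
Let $d_k(x,y)$ be the infimum of $\sum\ell_a^{1/k}$ over all finite chains from $x$ to $y$ of polynomial arcs in $X$ of degree at most $N$. By \eqref{eq:chain} and the compactness of $X_r\subseteq X^\circ$, the set $X^\circ$ is totally bounded for each $d_k$. So any sequence has a subsequence with $d_\nu(x_\nu,x_{\nu+1})<2^{-\nu}$. Concatenate corresponding chains. Traverse an arc of length $\ell$ of the $\nu$-th chain in time $\ell^{1/\nu}$, using a fixed change of parameter that is flat at both ends. The total time is finite, and the $j$-th derivative on this arc is $O(\ell^{1-j/\nu})$. Thus all derivatives tend to $0$ as $\nu\to\infty$, and we obtain a smooth curve in $X$.

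If the second assertion fails, we may assume that $|(f\circ c_\nu)^{(i)}(0)|\ge\nu2^{i\nu}$ and that $x_\nu=c_\nu(0)$ is as above. At $x_\nu$ insert the loop $t\mapsto c_\nu(2^{-\nu}t\chi(\nu^2t))$, $|t|\le\nu^{-2}$. The resulting curve $c$ is still smooth, but $(f\circ c)^{(i)}$ is unbounded on a bounded interval.
\end{proof}

\subsection{Derivatives along plots}

\begin{lemma}\label{lem:plot}
Let $j\ge1$, $f\in\cA^{(4N^2+1)j,1}(X)$, and $|\beta|\le j$. For an $(N,r)$-plot $p$ set $\tilde p(\vartheta):=p(\cos\vartheta_1,\dots,\cos\vartheta_d)$. Then $(\partial^\beta f)\circ\tilde p$ extends from $\tilde p^{-1}(X^\circ)$ to a $\cC^1$-function $g$ on $\R^d$. If $E\subseteq X^\circ$ and $p^{-1}(E)$ is $r^{1/N}$-dense, then
\[
 \sup|g|\le C\big(1+\sup_E|\partial^\beta f|\big),
\]
where $C$ is independent of $p$, $r$, and $E$.
\end{lemma}

\begin{proof}
Let $P(\vartheta):=r^N\prod_{\tau\in T}\big(\frac12(\cos\vartheta_1-\tau)\big)^N$, so that $|P|\le\delta\circ\tilde p$. The function
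\[
 F(\vartheta,s):=f\big(\tilde p(\vartheta)+P(\vartheta)s\big),\qquad \vartheta\in\R^d,\ |s|<1,
\]
is of class $\cC^{(4N^2+1)j}$. By Lemma~\ref{lem:unif} and polarization, its derivatives at the points $(\vartheta,0)$ with $P(\vartheta)\ne0$ are bounded independently of $p$ and $r$. Hence $\partial_s^\beta F(\cdot,0)=P^{|\beta|}g$ is bounded in $\cC^{4N^2j}$.

If $P(\vartheta^0)=0$, then $(t,s)\mapsto f(\tilde p(\vartheta^0\pm te_1)+s)$ belongs to $\cA^{4Nj,1}(H)$ for a cusp $H$ with $m=2N$. So $g(\vartheta^0\pm te_1)$ stays bounded as $t\to0$. Now $P^{|\beta|}$ is $\pm r^{N|\beta|}$ times a product of at most $2N^2j$ factors $\sin\frac12(\vartheta_1-a)$. Since $g$ has no poles, we can divide by these factors successively, losing one derivative each time. We obtain
\[
 \|g\|_{\cC^q}\le Cr^{-Nj},\qquad q:=2N^2j .
\]

If $|g|\le M$ on an $\ep$-dense subset of $\R^d$, then $\sup|g|\le C_q(M+\ep^q\|g\|_{\cC^q})$. Indeed, on a cube whose side is a large multiple of $\ep$, Markov's inequality bounds a polynomial of degree less than $q$ by twice its maximum on the subset; apply this to a Taylor polynomial of $g$. Here we may take $\ep=Cr^{1/(2N)}$, and the estimate follows.
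\end{proof}

\subsection{Proof of Theorem~\ref{B}}

Let $f$ be as in Lemma~\ref{lem:plot}, with $j\ge2$. Let $M_j(r)$ be the maximum on $X_r$ of $|\partial^\beta f|$, $|\beta|\le j$, and let $r_m:=N^{-2^m}$. By \eqref{eq:PA} and the lemma, $M_j(r_m)\le C^{m+1}$, and a bound of the same form holds on all plots that are used to pass from $X_{r_m}$ to $X_{r_{m+1}}$. Integration along links gives
\[
 M_{j-1}(r_{m+1})\le M_{j-1}(r_m)+C^{m+1}r_m^{1/N}.
\]
So the derivatives of order at most $j-1$ are bounded on $X^\circ$.

Let $\nu:=j-2$, let $x,y\in X^\circ$ with $r:=|x-y|$ small, and let $|\beta|\le\nu$. We may assume that $\theta\le1/N$. Join $x$ and $y$ by a path $\sigma$ in $X^\circ$ of diameter at most $Cr^\theta$. The function $\Theta(z):=\partial^\beta(T_z^\nu f)(x)$ satisfies $|\nabla\Theta(z)|\le C|z-x|^{\nu-|\beta|}$, and it is $\cC^1$ along the maps $\tilde p$. By \eqref{eq:chain}, for each $z\in\sigma$ there is $z'\in X_r$ with $|z'-x|\le Cr^\theta$ and
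\[
 |\Theta(z)-\Theta(z')|\le\ep:=Cr^{\theta(\nu-|\beta|)}.
\]
These points $z'$ are covered by $Cr^{-d}$ balls of radius $r/2$ in $X^\circ$, on each of which $\Theta$ oscillates by at most $\ep$. Thus the interval $\Theta(\sigma)$ is covered by $Cr^{-d}$ intervals of length $3\ep$, and
\[
 |\partial^\beta f(x)-\partial^\beta(T^\nu_yf)(x)|\le C|x-y|^{\theta(\nu-|\beta|)-d}.
\]
If $\nu\ge n+(n+1+d)/\theta$, it follows that the derivatives of order at most $n$ extend to a Whitney jet of class $\cC^n$ on $X$. By the first part of Lemma~\ref{lem:unif}, the extension of $f|_{X^\circ}$ is $f$. Since $\nu$ may be taken linear in $n$, both assertions follow from Whitney's extension theorem \cite{Whitney34a}. \qed

\section{Consequences of H\"older continuity}\label{sec:prep}

\emph{In Sections \ref{sec:prep}--\ref{sec:proof}, $X$ is a closed Jordan domain on which every arc-smooth function is $\alpha$-H\"older.}

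\subsection{The basic inequality}

Let $\Gamma_k$ be the set of smooth curves $c:I\to X$ with $|c^{(j)}|\le1$ for $1\le j\le k$. Let $[f]_\alpha$ be the $\alpha$-H\"older constant of $f$ on $X$.

\begin{lemma}\label{lem:basic}
For each function $k:\N\to\N$ with $k(i)>i$ there are $n$ and $C$ such that
\[
 [f]_\alpha\le C\max_{0\le i\le n}\ \sup_{c\in\Gamma_{k(i)}}|(f\circ c)^{(i)}(0)|,\qquad f\in\cC^\infty(\R^2)|_X .
\]
Moreover, $X$ is H\"older connected.
\end{lemma}

\begin{proof}
Denote the supremum by $\|f\|_i$. It is finite for $f\in\cC^\infty(\R^2)|_X$. Up to a constant, it dominates $|(f\circ c)^{(i)}|$ on any compact interval for any fixed smooth curve $c$ in $X$, as we see by slowing $c$ down. So the arc-smooth functions for which all $\|f\|_i$ are finite form a Fr\'echet space. On it the functionals $f\mapsto(f(x)-f(y))/|x-y|^\alpha$ are pointwise bounded, and hence equicontinuous.

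Let $r\le 1$, and suppose that $x,y\in X^\circ$ cannot be joined in $X^\circ\cap B(x,r)$. Since $X$ is homeomorphic to a closed disk, $y$ does not belong to the component of $x$ in $X\cap B(x,r)$. Let $f(z):=\chi(|z-x|/r)$ on this component and $f:=0$ elsewhere. The inequality gives $|x-y|^{-\alpha}\le Cr^{-n}$.
\end{proof}

\subsection{Cuts}

Let $Y$ be a closed Jordan domain in a plane with coordinates $(x,y)$. A \emph{cut} is a connected component of the intersection of $Y$ with a vertical line. We use three elementary facts.
\begin{enumerate}
\item[(T1)] A point about which some loop in $Y$ has non-zero winding number belongs to $Y$.
\item[(T2)] If a loop in $Y$ meets a cut at finitely many parameter values and crosses its line transversally at each of them, then their number is even.
\item[(T3)] For two continuous graphs in $Y$ over an interval, the abscissae at which they lie on the same cut form an interval.
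\end{enumerate}
(T1) holds because $\R^2\setminus Y$ is connected, and it implies (T3). For (T2), apply (T1) to points outside $Y$ just above and just below the cut.

\subsection{Infinitesimals}

The rest of the proof involves many hierarchies of constants. To manage them we work in a countably saturated nonstandard extension; see \cite{Goldblatt}. We omit the stars. Curves, polynomials, and families of them are internal, and \emph{finite} means of standard cardinality. Lemma~\ref{lem:basic} holds for internal $f$ by transfer, with standard $k$, $n$, and $C$.

Fix an infinitesimal $\rho>0$. For $a,b\ge0$ we write
\begin{align*}
 a\lesssim b&\quad\text{if } a\le\rho^{-\ep}b \text{ for all standard }\ep>0,\\
 a\ll b&\quad\text{if } a\le\rho^{\ep}b \text{ for some standard }\ep>0,
\end{align*}
and $a\approx b$ if $a\lesssim b\lesssim a$. A number or point $a$ is \emph{mild} if $|a|\lesssim1$; otherwise $|a|\gg1$. Note that $\log\rho$ is mild. The following principles will often be used tacitly.
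\begin{enumerate}
\item[(N1)] An internal set of standard integers is finite. An internal set of mild numbers has a mild upper bound, and so does a countable one.
\item[(N2)] Let $J$ be hyperfinite and $j\mapsto a_j\in[\rho^M,\rho^{-M}]$ internal, with $M$ standard. Then $a_j$ is constant up to a factor $2$ on an internal set $J'\subseteq J$ with $|J'|\approx|J|$. By truncation, for any internal $a_j\in[0,\infty]$ we can achieve that all or none of the $a_j$, $j\in J'$, are mild.
\end{enumerate}
Passing to an internal $J'\subseteq J$ with $|J'|\approx|J|$ is called \emph{thinning}.

For an infinitesimal $\lambda>0$, a number $a$ is \emph{$\lambda$-moderate} if $|a|\le\lambda^{-M}$ for some standard $M$, and \emph{$\lambda$-negligible} if $|a|\le\lambda^M$ for all standard $M$.

\section{From smooth curves to polynomial arcs}\label{sec:flex}

In this section $(x,y)$ are fixed orthonormal coordinates, and cuts are cuts of $X$.

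\begin{proposition}\label{prop:flex}
For each standard $m\ge2$ there is a standard $k=k_0(m)$ with the following property. Let $\Sigma_0,\Sigma_1$ be cuts whose abscissae differ by $D\ge\rho^m$. Let $c_1,\dots,c_k:[0,1]\to X$ be smooth curves from $\Sigma_0$ to $\Sigma_1$ with
\[
 |c_a^{(j)}|\le\rho^{j/m}\ \ (1\le j\le k),\qquad \delta(c_a(0))\ge\rho^m,\qquad |c_a(1)-c_b(1)|\ge\rho^m\ \ (a\ne b).
\]
Then some $(k,\rho)$-arc of diameter at least $D/3$ starts within $\rho^m/2$ of one of the points $c_a(0)$.
\end{proposition}

The idea is to push one curve slightly towards another one. This fails where the curve enters a dead end and returns along almost the same track. Such excursions will be retracted.

\subsection{Two lemmas on power series}

The $\lambda$-moderate numbers modulo the $\lambda$-negligible ones form Robinson's field $K=K_\lambda$. It is real closed and complete for its non-archimedean absolute value \cite{LR,TV}. Its unit disk consists of the classes of all $a$ with $|a|\le\lambda^{-\ep}$ for every standard $\ep>0$.

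Let $K\langle t\rangle$ be the Tate algebra of power series whose coefficients tend to $0$; see \cite[Chapters 5 and 7]{BGR}. It is a principal ideal domain. By Weierstrass preparation, a non-zero element is a unit times a polynomial with all roots in the unit disk of $K(\sqrt{-1})$. So it has finitely many zeros and, on the unit disk of $K$, the intermediate value property. If $\psi$ has norm $1$ and its reduction $\bar\psi$ has degree $e\ge1$, then $K\langle t\rangle$ is free of rank $e$ over $K\langle\psi\rangle$.

The first lemma is a version of L\"uroth's theorem.

\begin{lemma}\label{lem:luroth}
Let $\gamma=(x,y)\in K\langle t\rangle^2$ with $x$ non-constant. There is $\psi\in K\langle t\rangle$ of norm $1$, with $\bar\psi$ non-constant, such that $x,y\in K\langle\psi\rangle$ and such that only finitely many pairs $(t,t')$ in the unit disk of $K(\sqrt{-1})$ satisfy $\gamma(t)=\gamma(t')$ and $\psi(t)\ne\psi(t')$.
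\end{lemma}

\begin{proof}
We may assume that $x(0)=0$ and that $x$ has norm $1$. Let $F\subseteq F'$ be the fraction fields of $K\langle x\rangle\subseteq K\langle t\rangle$. Put $E:=F(y)$ and $e:=[F':E]$, and let $\psi\in E$ be the product of the $e$ conjugates of $t$ over $E$. It is integral over $K\langle x\rangle$ and so belongs to $K\langle t\rangle$. The residues of the conjugates are roots $T$ of $\bar x(T)=\bar x(t)$, and each of these grows like $t$ at infinity. Hence $\deg\bar\psi=e$.

The ring $E\cap K\langle t\rangle$ is a submodule of a finite $K\langle x\rangle$-module. So it is closed and contains $K\langle\psi\rangle$. Comparing degrees, we see that $E$ is the fraction field of $K\langle\psi\rangle$. Since $x$ and $y$ are integral over this ring, they belong to it. Finally, $\psi\in F(y)$ gives a relation $a(x)\psi=b(x,y)$ with $a\ne0$. Thus $\gamma(t)$ determines $\psi(t)$, except at the finitely many zeros of $a(x(t))$.
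\end{proof}

The second lemma gives exact lower bounds, valid also at negligible distances.

\begin{lemma}\label{lem:contact}
Let $F$ be a smooth vector valued map on $[0,1]^e$ whose derivatives of standard order are $\lambda$-moderate. Suppose that the Taylor series of its components at $t^*$ generate an ideal of finite codimension $\mu\ge1$ in $K_\lambda[[t-t^*]]$. Then there are a finite set $T\subseteq[0,1]$ and a standard $N$ such that
\[
 |F(t)|\ge\lambda^N\dist(t_1,T)^\mu\qquad\text{for } |t-t^*|\le\lambda^N .
\]
\end{lemma}

\begin{proof}
We claim that there is a standard $N$ such that, among any $\mu+1$ points $t^a$ within $\lambda^N$ of $t^*$ with distinct first coordinates, one satisfies $|F(t^a)|\ge\lambda^N\prod_{b\ne a}|t_1^a-t_1^b|$.

Otherwise there is a counterexample with $N$ infinite. The Lagrange polynomial in $t_1$ with values $F(t^a)$ then has negligible coefficients. Subtracting it, we may assume that $F(t^a)=0$ for all $a$. Among the polynomials of degree at most $\mu$, those vanishing at all $t^a$ form a subspace of codimension $\mu+1$. Its reduction to $K_\lambda$ has the same codimension (use an orthonormal basis). Let $g$ be a combination of the components of $F$ with moderate polynomial coefficients. The Kergin interpolant \cite{Kergin,Micchelli} of $g$ at the points $t^a$ lies in this subspace. It is given by Taylor's formula of order $\mu$, with the derivatives replaced by averages over simplices spanned by the $t^a$ and the increments replaced by the $t-t^a$. So it differs negligibly from $T^\mu_{t^*}g$. Hence the ideal has codimension greater than $\mu$, a contradiction.

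Consider the closed intervals with center $t_1$ and radius $(\lambda^{-N}|F(t)|)^{1/\mu}$, where $|t-t^*|\le\lambda^N$. By the claim, no $\mu+1$ of them are pairwise disjoint. So some set $T$ of $\mu$ points meets them all.
\end{proof}

By the Nullstellensatz for Tate algebras, the hypothesis holds if $F$ is given by convergent series that have an isolated zero at $t^*$ over $K_\lambda(\sqrt{-1})$.

\subsection{Proof of Proposition~\ref{prop:flex}}

The assertion is internal in $k$. By underspill it suffices to prove it for infinite $k$. For a finite set $T\subseteq[0,1]$ we write $\kappa_{N,T}(t):=(\rho\dist(t,T))^N$. Exponents $N$ and $M$ are standard.

\subsection*{Step 1. Choice of two curves}

Modulo $\rho$-negligible numbers, $c_a$ is represented by its Taylor series $\gamma_a\in K_\rho\langle t\rangle^2$, whose abscissa is non-constant. Let $x_0$ be the abscissa of $\Sigma_0$. Number the curves so that $c:=c_1$ has the largest value of $\sup|x-x_0|$. Let $q(x,y)=0$ be a monic equation for the ordinate of $\gamma_1$ over the Tate algebra generated by its normalized abscissa. Then $q(\gamma_a)\in K_\rho\langle t\rangle$ is defined for all $a$. Since $q$ has finitely many zeros on the line of $\Sigma_1$, we may assume that $q(\gamma_2)\ne0$. Then $\gamma_1(t)=\gamma_2(t')$ has only finitely many solutions.

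Let $\psi$ belong to $\gamma_1$ by Lemma~\ref{lem:luroth}, and let $t_0\in[0,1]$ represent the last solution of $\psi(t)=\psi(0)$. Choose an interval $I_0$ that starts between $t_0+\rho^{2m}$ and $t_0+2\rho^{2m}$, on which $|x-x_0|\le D/2$, and at whose end $|x-x_0|\ge 2D/5$. For $t\in I_0$, the value $\psi(t)$ lies strictly between $\psi(0)$ and $\psi(1)$. The curve $c|_{I_0}$ starts within $3\rho^{2m}$ of $c(0)$.

Apply Lemma~\ref{lem:contact} at the zeros of the series $x'$, and (N1) elsewhere. For each of the two curves we find $N$ and $T\ni0,1$ with
\begin{equation}\label{eq:xprime}
 |x'(t)|\ge\kappa_{N,T}(t).
\end{equation}
The points of $T$ divide the curves into finitely many graphs, which we call \emph{branches}. Let $\Xi$ be a finite set that contains the abscissae of these points and the endpoints of the intervals (T3) for all pairs of branches. Let $Z$ be the finite set of parameters at which the abscissa of $c$ lies in $\Xi$. Each component of $[0,1]\setminus Z$ is mapped bijectively onto a component of $\R\setminus\Xi$. Along it, the set of branches that meet the cut $\Sigma(t)$ through $c(t)$ does not change. We may assume that the endpoints of $I_0$ are not $\rho$-negligibly close to $Z$.

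\subsection*{Step 2. Scales and pockets}

Put $\lambda_0:=\rho$. Let $\lambda_{l+1}^2$ be the largest $\lambda_l$-negligible distance between points of $Z$, and stop when $\lambda_{l+1}=0$. Let $B_l(t)$ be the set of all $t'$ such that $t'-t$ is $\lambda_l$-negligible.

Let $\tau\in Z\cap I_0$. Let $A_-$ and $A_+$ be the components of $[0,1]\setminus Z$ immediately to the left and to the right of the cluster $Z\cap B_l(\tau)$. We call $B_l(\tau)$ a \emph{pocket} if $c|_{A_-}$ and $c|_{A_+}$ lie over the same interval and on the same cuts.

For $l\ge1$ the curve $s\mapsto c(\tau+\lambda_ls)$ defines an element of $K_{\lambda_l}\langle s\rangle^2$, whose abscissa is non-constant by \eqref{eq:xprime}. We apply Lemma~\ref{lem:luroth} to it, and regard the resulting $\psi$ as a function of $t=\tau+\lambda_ls$. Apply Lemma~\ref{lem:contact} to $c(t)-c(t')$ at all real exceptional pairs of Lemma~\ref{lem:luroth}, for these finitely many series and for $\gamma_1$. Apply it also to $c(t)-c_2(t')$ at the solutions of $\gamma_1(t)=\gamma_2(t')$. Let $T$ now denote the union of $Z$ and of all sets so obtained.

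\subsection*{Step 3. Outside the pockets there is room}

Let $t\in I_0\setminus T$ lie in no pocket. We claim that, for some $N$,
\begin{equation}\label{eq:room}
 \text{some branch meets $\Sigma(t)$ at distance at least $\kappa_{N,T}(t)$ from $c(t)$.}
\end{equation}
Suppose not. Let $\cK$ be the set of all $t'$ with $c(t')\in\Sigma(t)$. Let $l_0$ be the largest $l$ such that $l=0$ or $\dist(t,Z)\le\lambda_l$. We show by descending induction that $|\cK\cap B_l(t)|$ is odd for $l\le l_0$.

First, $\cK\cap B_{l_0}(t)=\{t\}$. This is clear if $B_{l_0}(t)$ misses $Z$. Otherwise $t$ lies in $A_-$ or $A_+$, because $\dist(t,Z)$ exceeds the diameter of the cluster. The images of $A_\pm$ have non-negligible length, unlike those of the components inside the cluster. So a second point of $\cK\cap B_{l_0}(t)$ would lie in the other one of $A_\pm$, and $B_{l_0}(t)$ would be a pocket.

Now let $|\cK\cap B_l(t)|$ be odd, where $1\le l\le l_0$. Consider the series at scale $\lambda_l$ centered at the point $\tau\in Z$ nearest to $t$. Its unit disk lies in $B_{l-1}(t)$. This disk contains $\cK\cap B_{l-1}(t)$, since the abscissa is monotone on both sides of the cluster $Z\cap B_{l-1}(t)$ and $|x-x(\tau)|$ exceeds $|x(t)-x(\tau)|$ at all large points of the disk.

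Every $t'\in\cK\cap B_{l-1}(t)$ satisfies $\psi(t')=\psi(t)$. Otherwise $c(t)-c(t')$ is not $\lambda_l$-negligible, or $(t,t')$ is negligibly close to an exceptional pair. In both cases \eqref{eq:room} holds, as $\dist(t,T)\le\lambda_l$.

Around each solution $t'$ of $\psi(t')=\psi(t)$ take a short arc of $c$ whose endpoints have $\psi$-values in $\{\psi(t)\pm\ep\}$, with one small $\ep>0$ in $K_{\lambda_l}$. It meets the line of $\Sigma(t)$ only for parameters in $B_l(t')$. Endpoints with equal $\psi$-values are negligibly close. By H\"older connectedness, they are joined in $X$ by a path of negligible diameter, which misses $\Sigma(t)$. So (T2) shows that a solution of even multiplicity contributes an even number of points to $\cK$, and that all solutions of odd multiplicity contribute numbers of the same parity. By the induction hypothesis, this parity is odd. Therefore
\[
 |\cK\cap B_{l-1}(t)|\equiv\deg\bar\psi\pmod 2 .
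\]
Suppose that $\deg\bar\psi$ is even. Then all large values of one sign are taken by $\psi$ on both sides of the cluster. Choose two such values with different abscissae, and join the corresponding points by paths of negligible diameter. The resulting loop crosses an intermediate vertical line exactly twice. By (T2), both crossings lie on one cut. So $B_{l-1}(t)$ is a pocket, which was excluded. The induction is complete.

The same argument applies to $\gamma_1$ on $[0,1]$. There the number of solutions of odd multiplicity is odd, because $\psi(t)$ lies strictly between $\psi(0)$ and $\psi(1)$. So $|\cK|$ is odd. By (T2) for the loop formed by $c$, $\Sigma_1$, $c_2$, and $\Sigma_0$, the curve $c_2$ meets $\Sigma(t)$. By the choice of $T$ this gives \eqref{eq:room}, a contradiction.

The exponent in \eqref{eq:room} can be chosen independent of $t$. Indeed, let $B_l(\tau)$ be a maximal pocket, $M$ large, $|t-\tau|\le\lambda_l^M$, and $t\notin B_l(\tau)$. On each side of $\tau$, the signed distances from $c(t)$ to the branches on $\Sigma(t)$ are convergent Puiseux series in $|t-\tau|$ over $K_{\lambda_l}$. By \eqref{eq:room} they are not all zero, which gives a uniform exponent for these $t$. The remaining $t$ form an internal set, and (N1) applies.

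\subsection*{Step 4. Pushing the curve}

Let $h$ be the Hermite interpolant of a curve $e$ with multiplicity $M$ at each point of $T$. With $Q:=M|T|$,
\begin{equation}\label{eq:hermite}
 |e^{(Q)}|\le2\rho^{Q/m}\quad\text{implies}\quad |e-h|+|e'-h'|\le C\rho^{M/m}\dist(\cdot,T)^{M-1}.
\end{equation}
Add the endpoints of $I_0$ to $T$, and add the abscissae of $c(T)$ to $\Xi$. Interpolate $c$ and $c_2$ in this way at all parameters over $\Xi$. By \eqref{eq:xprime} and \eqref{eq:hermite}, for large $M$ the branches of the interpolants lie over the same intervals as the given branches, and differ from them by at most any prescribed power of $\rho\dist(x,\Xi)$. Hence the signed distances in \eqref{eq:room} differ by at most $\kappa_{N,T}/3$ from semialgebraic functions of standard complexity.

Consequently, we can enlarge $T$ by finitely many points so that each component of $I_0\setminus T$ has a sign $\pm$ with the following property: for $t$ in this component and outside the pockets, the segment from $c(t)$ to $c(t)\pm\frac13\kappa_{N,T}(t)e_2$ lies in $X$. Choose
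\[
 P(t):=\pm\rho^{N+1}\prod_{\tau\in T}(t-\tau)^{N_\tau},\qquad N_\tau\in\{N,N+1\},
\]
with these signs, and put $\hat c:=c+Pe_2$. Outside the pockets, the vertical segment with center $\hat c(t)$ and radius $|P(t)|$ lies in $\Sigma(t)$. By \eqref{eq:xprime}, the slope of $\hat c$ is at most $1/\kappa_{N,T}$ for large $N$. After increasing $N$, we thus have both \eqref{eq:xprime} and
\begin{equation}\label{eq:clear}
 \delta(\hat c(t))\ge\kappa_{N,T}(t)\qquad\text{for $t\in I_0$ outside the pockets.}
\end{equation}

\subsection*{Step 5. Retracting the pockets}

Let $B_l(\tau)$ be a maximal pocket and $\lambda:=\lambda_l$. Let $n\ge1$ be minimal such that $x^{(n)}(\tau)$ is not $\lambda$-negligible. It is even, since $c|_{A_-}$ and $c|_{A_+}$ lie over the same interval. Write $x=T_\tau^{n-1}x+(t-\tau)^nu(t)$ and put $\xi:=(t-\tau)(u(t)/u(\tau))^{1/n}$. For large $M'$ this is a coordinate on $|\xi|\le\lambda^{M'}$, with moderate derivatives and $\frac12\le\xi'\le2$. There the abscissae at $\xi$ and $-\xi$ differ negligibly. We may assume that these intervals lie in $I_0$, are pairwise disjoint, and meet $T$ only in their pockets.

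By Whitney's theorem on even functions, $\hat c=E(\xi^2)+\xi O(\xi^2)$, where $E$ and $O$ have moderate derivatives. For a non-negligible $s\in(0,\lambda^{M'}/4]$ replace $\hat c$ on this interval by
\[
 E(\zeta^2)+\xi O(\zeta^2),\qquad \zeta:=\big(\xi^2+s^2\chi(\xi/\lambda^{M'})\big)^{1/2}\ge\max\{|\xi|,s\}.
\]
This point is a convex combination of the two points of $\hat c$ with coordinates $\pm\zeta$, which are outside the pockets. Let $\kappa:=(\rho\zeta/4)^N$. By \eqref{eq:clear}, the disks of radius $\kappa$ about these two points lie in $X$. By \eqref{eq:xprime}, each vertical line within $\kappa^2/10$ of them meets the two arcs of $\hat c$ inside these disks. It meets them on one cut, by the definition of a pocket. So the new point has depth at least $\kappa^2/20$.

Doing this for all maximal pockets, we obtain a curve $e$ with $\delta(e(t))\ge\kappa_{3N,T}(t)$ on all of $I_0$, whatever the choice of the numbers $s$. Now choose $M$ so large that $Q>\deg P$ and that the error in \eqref{eq:hermite} is below $\frac12\kappa_{3N,T}$. Then take each $s$ to be such a high power of its $\lambda$ that $|e^{(Q)}-\hat c^{(Q)}|\le\rho^{Q/m}$. The Hermite interpolant $h$ of $e$ at $T\cap I_0$ satisfies $\delta\circ h\ge\frac12\kappa_{3N,T}$ on $I_0$; here $Q$ is computed for $T\cap I_0$. It has the same endpoints as $c|_{I_0}$. Since $|I_0|\ge\rho^{m+1}$, an affine reparametrization of $h$ is the required arc. \qed

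\section{Curves with a common exit}\label{sec:comb}

\subsection{Models and strands}

A \emph{model} is a real polynomial curve $\gamma=(x,y)$ of standard degree with mild coefficients such that some non-constant coefficient of $x$ has modulus $\approx1$. The largest index $n$ of such a coefficient is the \emph{order}. By Rouch\'e's theorem, $x(t)=\xi$ has exactly $n$ mild complex roots for each mild $\xi$, and $x'$ has $n-1$ mild roots. These are the roots of smallest modulus, so they depend internally on $\gamma$ once $n$ is fixed.

A mild value $\xi$ is \emph{regular} if its distance from the images of the mild roots of $x'$ is $\gtrsim1$. Near a regular value the $n$ roots are holomorphic functions $t_a(\xi)$. We call the functions $y(t_a(\xi))$ the $n$ \emph{strands} of $\gamma$. A strand is \emph{real} if its root is real. Continuation along a large mild circle permutes the strands cyclically. When several models are involved, regular means regular for all of them.

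We use Bernstein's inequality for algebraic functions \cite{RY}: if $g$ is holomorphic on $\{|\xi|<4r\}$ and algebraic of degree at most $D$, then $\sup_{|\xi|\le2r}|g|\le C(D)\sup_{[-r,r]}|g|$.

Let $g$ be a difference of two strands. Any two regular values are joined by a path of regular values made of finitely many segments and circular arcs. Such a path is covered by a chain of $O(\log C)$ disks to which the inequality applies, with $C$ mild. Hence the supremum of $|g|$ on a small disk of radius $\approx1$ is unchanged, up to $\approx$, by continuation along the path. We call it the \emph{size} of $g$. On an interval of regular values of length $\approx1$, both $|g|$ and $|g'|$ are $\lesssim$ the size, and $|g|\approx$ the size on a subinterval of length $\approx1$.

Two strands are \emph{$\sigma$-close} if their difference has size $\lesssim\sigma$. We write $\gamma\sim_\sigma\tilde\gamma$ if some strand of $\gamma$ is $\sigma$-close to some strand of $\tilde\gamma$. By continuation, this is an equivalence relation. Moreover, each strand of $\gamma$ is then $\sigma$-close to the same number $n_\sigma(\tilde\gamma)$ of strands of $\tilde\gamma$, and this number depends only on $\tilde\gamma$ and $\sigma$.

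\begin{lemma}\label{lem:strands}
Let $\gamma\sim_\sigma\tilde\gamma=(\tilde x,\tilde y)$, and let $n$ be the order of $\gamma$.
\begin{enumerate}
\item For each mild $t$ there is a mild complex $t'$ with $x(t')=\tilde x(t)$ and $|y(t')-\tilde y(t)|\lesssim\sigma^{1/n}$.
\item Suppose that $0$ is regular for $\gamma$, that $g$ is a real strand of $\gamma$ at $0$, and that $n_\sigma(\tilde\gamma)$ is odd. Then there is an interval of mild parameters on which $|\tilde y-g(\tilde x)|\lesssim\sigma$ and which $\tilde x$ maps onto $[-r,r]$, where $r\approx1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The product of $y(t')-\tilde y(t)$ over the $n$ roots $t'$ is holomorphic in $t$ and $\lesssim\sigma$ on large mild circles. Apply the maximum principle.

(2) Choose $r\approx1$ such that $g$ is holomorphic on $|\xi|\le2r$ and the circle $|\xi|=r$ consists of regular values. Consider the mild components $\Omega$ of $\{|\tilde x|<r\}$. They are Jordan domains, and the strands belonging to one $\Omega$ are continuations of each other along the circle. So all or none of them are $\sigma$-close to $g$. In the first case $|\tilde y-g(\tilde x)|\lesssim\sigma$ on $\Omega$, by the maximum principle. The degrees of $\tilde x$ on these components add up to $n_\sigma(\tilde\gamma)$. Hence one of them is invariant under conjugation and has odd degree. The real points of its closure form the required interval.
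\end{proof}

\subsection{Rays}

Let $\Phi$ be a polynomial automorphism of $\R^2$ of standard degree with $\rho$-moderate coefficients, and let $Y:=\Phi(X)$. Let $0<\sigma_0\ll w_0\le1$, where $\sigma_0$ is not $\rho$-negligible.

A \emph{ray} is a $\cC^1$-curve $c:A\to Y$, on a compact interval $A$ containing all mild numbers, together with a model $\gamma$ such that
\[
 |c-\gamma|+|A|\,|c'-\gamma'|\le\sigma_0\qquad\text{on } A .
\]
We apply $\sim_\sigma$ to rays through their models. A ray \emph{meets} a set if it does so at a mild time. For large positive mild $t$ the ray is a graph, within $\lesssim\sigma_0$ of a real strand; this is its \emph{end}. The \emph{negative end} is defined in the same way.

Let $G\subseteq Y$ be a compact convex set of mild points. Let $(c_j)_{j\in J_0}$, with $|J_0|\gg1$, be a family of rays such that:
\begin{enumerate}
\item[(a)] Each $c_j$ meets $G$.
\item[(b)] $c_j\sim_{\sigma_0}\omega_j$ for a model $\omega_j$ that has $0$ as a regular value, and a real strand $g_j$ at $0$ with $\{0\}\times[g_j(0)-w_0,g_j(0)+w_0]\subseteq G$.
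\item[(c)] $c_j\sim_{w_0}c_{j'}$ for all $j,j'$.
\item[(d)] Each class of $\sim_{\sigma_0}$ contains $c_j$ for only finitely many $j$.
\end{enumerate}
Let $k:\N\to\N$ be any standard function. A ray has \emph{type $0$} if it is an affine reparametrization of some $c_j$. It has \emph{type $m\ge1$} if it is an affine reparametrization of $\Phi\circ c|_{[0,\rho^{1/m}]}$ with $c\in\Gamma_{k(m)}$.

\begin{proposition}\label{prop:comb}
Let $R_0$ be mild. There are a standard $m\ge0$ and $\sigma\ge\sigma_0$ with the following property. For each standard $q$ there are $q$ indices $j$ and rays $a_j\sim_\sigma c_j$ of type $m$ that meet $G$, and whose ends cross one and the same cut of $Y$, at a mild abscissa $|x|\ge R_0$, in points of mutual distance $\gg\sigma$.
\end{proposition}

\subsection{Proof of Proposition~\ref{prop:comb}}

Fix a standard $\ep>0$ with $\rho^{-3\ep}\le|J_0|$. For $i\ge1$ put $m_i:=\lceil4i/(\alpha\ep)\rceil$. Choose $k_1(i)>\max\{i,k(m_i)\}$ so large that, for $c\in\Gamma_{k_1(i)}$, the curve $\Phi\circ c$ is within $\sigma_0/2$ in $\cC^1([0,\rho^{1/m_i}])$ of its Taylor polynomial of order $k_1(i)-1$. Let $n$ belong to $k_1$ by Lemma~\ref{lem:basic}.

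A \emph{state} consists of a thinning $J$ of $J_0$, numbers $\sigma_0\le\sigma\ll w_0$ and $L\gg1$, and families of rays $(a_j)_{j\in J}$ and $(b_j)_{j\in J}$, each of a single standard type, such that:
\begin{enumerate}
\item[(S1)] $a_j\sim_\sigma c_j$, and $a_j$ meets $G$.
\item[(S2)] The ends of $a_j$ and $b_j$ lie on the same side of $x=0$ and are $\sigma$-close.
\item[(S3)] $b_j(0)$ is joined to $G$ by a given path of mild points in $Y$.
\item[(S4)] $|b_j(t)|\ge L$ for some $t>0$.
\item[(S5)] For each internal $J'\subseteq J$ with $|J'|\gg1$, the rays $c_j$, $j\in J'$, lie in infinitely many classes of $\sim_\sigma$.
\end{enumerate}
There is a state with $a_j=b_j=c_j$ and $\sigma=\sigma_0$. We show that each state yields the assertion or a new state, and that the latter cannot go on forever.

\subsection*{Step 1. Windows}

After thinning, the orders in each family are constant and all ends lie on one side, say $x>0$. So there are mild numbers $t_0$ and $R\ge2R_0$ with the following properties. The set $G$, the paths in (S3), and all $a_j$ and $b_j$ for $|t|\le t_0$ lie in $|x|<R/10$. The abscissae are monotone for mild $t\ge t_0$, and all mild $\xi$ with $|\xi|\ge R/4$ are regular. The \emph{window} $W_j$ is the cut at $x=R$ that the end of $b_j$ crosses.

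Suppose that $\gg1$ indices have the same window. By (S5), choose $q+2$ of them in different classes. Any two of these $b_j$ form a loop with the window, the paths in (S3), and a segment in $G$. By (T1), their ends lie on a common cut at each abscissa in $(R/2,R)$. Their differences have size $\gg\sigma$. Passing to nested subintervals, we find an abscissa at which the mutual distances are $\gg\sigma$. By (S2), the ends of the $q$ middle rays $a_j$ cross the same cut, and the assertion holds.

Otherwise we may assume, after thinning, that the windows are distinct. Let $S_j$ be the component of $Y\setminus W_j$ that contains the end of $b_j$ beyond $R$. By (T2) it misses $G$. For $j'\ne j$, the path in (S3), the points $b_{j'}(t)$ with mild $t\ge0$, and $W_{j'}$ are connected to $G$ in $Y\setminus W_j$. So they miss $S_j$. It follows that the sets $S_j$ are pairwise disjoint, and the ends do not cross.

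Order the indices by the height of the windows, and let $j^-$ and $j^+$ be the neighbors of $j$ in this order. We keep this notation through later thinnings and discard the two extreme indices. Then $W_j$ consists of mild points.

\subsection*{Step 2. A curve that leaves $S_j$}

After thinning, one of two cases holds for all $j$.

\emph{Case (i): $\sup_{S_j}|z|<L$.} Then $b_j$ returns to $W_j$ before it reaches modulus $L$. Put $e_j:=b_j$ and $L':=L$.

\emph{Case (ii): $L_j:=\sup_{S_j}|z|\ge L$.} Let $f_j(z):=1-\chi(|z|/L_j)$ on $S_j$, and $f_j:=0$ on the rest of $Y$. This function vanishes near $W_j$, so it is the restriction of a smooth function. Choose $z_j\in X$ with $f_j(\Phi(z_j))=1$. Since the $S_j$ are disjoint, at most $C\rho^{-2\ep}\ll|J|$ indices satisfy $X\cap B(z_j,\rho^\ep)\subseteq\Phi^{-1}(S_j)$. We discard them.

For the others $[f_j\circ\Phi]_\alpha\ge\rho^{-\alpha\ep}$. Lemma~\ref{lem:basic} gives $1\le i\le n$ and $c\in\Gamma_{k_1(i)}$ with
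\[
 |(f_j\circ\Phi\circ c)^{(i)}(0)|\gtrsim\rho^{-\alpha\ep}.
\]
After thinning, $i$ does not depend on $j$. The curve $e_j:=\Phi\circ c|_{[0,\rho^{1/m_i}]}$ starts in $S_j$ at modulus at least $L_j/4$. If $|e_j|\le L_j\rho^{-1/m_i}$ throughout, then Markov's inequality for the Taylor polynomial would bound the above derivative by $C\rho^{-2i/m_i}\le C\rho^{-\alpha\ep/2}$. So $e_j$ leaves $S_j$ through $W_j$ and afterwards reaches modulus $L':=L\rho^{-1/m_n}$.

In both cases $e_j$ runs in $S_j$ from a point of modulus $\gg1$ until it hits $W_j$, at a time $t^*$, and later reaches modulus $L'$. Put $b_j'(t):=e_j(t^*+\tau t)$, where $\tau>0$ is such that the largest non-constant coefficient of the approximating polynomial curve has modulus $1$. Then $b_j'$ takes mild values at mild times. So its domain contains all mild numbers, and $b_j'(t)\in S_j$ for all mild $t<0$.

For mild $R'>R$, form a loop from a segment in $G$, the paths in (S3) and the curves $b_{j^\pm}$ up to abscissa $R'$, and the vertical segment at $R'$. A point off the loop with $|x|\ge R$ has non-zero winding number exactly if it lies between the two ends and $R\le x<R'$. The point $b'_j(0)\in W_j$ is of this kind. The set $S_j$ can meet the loop only on the segment at $R'$. So, going backwards from $t=0$, the winding number about $b_j'(t)$ stays non-zero as long as the abscissa stays below $R'$.

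This has two consequences. First, the abscissa of $b_j'$ has a non-constant coefficient of modulus $\approx1$. Otherwise $b_j'(t)$ would stay inside the loop with $R'=2R$ for all mild $t<0$, whereas its ordinate exceeds every mild bound. Thus $b_j'$ is a ray. Second, since $R'$ is arbitrary, \emph{the negative end of $b_j'$ lies between the ends of $b_{j^-}$ and $b_{j^+}$}.

\subsection*{Step 3. Most gaps are narrow}

Let $h_j$ be the integral over $[R,2R]$ of the ordinate of the end of $b_j$. By (c), each of these ends is $w_0$-close to one of the finitely many strands of a fixed $b_{j_0}$. So all $h_j$, including those of the neighbors, lie in finitely many intervals of length $\lesssim w_0$. After thinning we therefore have
\[
 d_j:=h_{j^+}-h_{j^-}\lesssim w_0/|J|\ll w_0 ,
\]
and, by (N2), $\sigma'\le\max\{d_j,\sigma\}\le2\sigma'$ for some $\sigma'\ge\sigma$ independent of $j$. The ends of $b_{j^\pm}$ do not cross, so the size of their difference is $\lesssim\max\{d_j,\sigma_0\}\lesssim\sigma'$. By Step~2, the negative end of $b'_j$ is $\sigma'$-close to the ends of $b_j$ and $a_j$. In particular, $b'_j\sim_{\sigma'}c_j$.

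Condition (S5) holds for $\sigma'$. This is clear if $\sigma'\approx\sigma$. Otherwise $d_j\ge\sigma'$ for all remaining $j$. Then any internal set of $\gg1$ indices contains infinitely many whose numbers $h_j$ are pairwise $\gg\sigma'$ apart. A class of $\sim_{\sigma'}$ contains only finitely many of those, since a model has finitely many strands.

\subsection*{Step 4. The new state}

Apply (N2) to the least $|t|$ with $b_j'(t)\in G$. We may then assume that all or none of the $b_j'$ meet $G$. In the first case put $a_j':=b_j'$.

In the second case $n_{\sigma'}(b_j')$ is even, by (b), Lemma~\ref{lem:strands}(2), and $\sigma'\ll w_0$. The non-real strands of $b_j'$ that are $\sigma'$-close to its negative end come in conjugate pairs. So there is a second real strand that is $\sigma'$-close to the negative end. Over large abscissae this can only be the end of $b_j'$. We put $a_j':=a_j$.

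In both cases $(J,\sigma',L',a_j',b_j')$ is a state; (S3) holds since $b_j'(0)\in W_j$.

Case (ii) multiplies $L$ by $\rho^{-1/m_n}$. It occurs only finitely often, because $Y$ has moderate size. In Case (i) the new origin of time lies beyond a critical point of the abscissa of the model. So the number of positive critical points decreases, and Case (i) occurs only finitely many times in a row. Hence the process stops in Step~1. \qed

\section{Proof of Theorem~\ref{A}}\label{sec:proof}

\subsection{Enlarging boxes}

A \emph{box} of \emph{length} $\ell$ and \emph{width} $w$, where $0<w\le\ell$, is a subset of $X$ that in some orthonormal affine coordinates has the form
\[
 Q=\{(u,v):|u|\le\ell,\ |v-\phi(u)|\le w\},\qquad \phi(0)=0,\quad |\phi^{(j)}|\le j!\,\ell^{1-j}\ \ (j\ge1).
\]
Its \emph{center} is the origin. We put $U:=u/\ell$ and $V:=(v-\phi(u))/w$.

\begin{proposition}\label{prop:box}
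There is a standard $N$ such that every box $Q$ of infinitesimal width has one of the following properties.
\begin{enumerate}
\item[$(\mathrm L_N)$] Some $(N,w)$-arc of diameter at least $\ell w^{-1/N}$ meets $Q^\circ$.
\item[$(\mathrm W_N)$] For each standard $\eta>0$ there are $|u_1|\le\ell/2$ and a sign such that
\[
 \big\{|u-u_1|\le\ell w^\eta,\ 0\le\pm(v-\phi(u))\le w^{1-1/N}\big\}\subseteq X .
\]
\end{enumerate}
\end{proposition}

We pass through an auxiliary property, which provides many steep curves.
\begin{enumerate}
\item[$(\mathrm V_N)$] For each $|U_0|\le\frac12$ there is a curve $c:I\to X$, within $w^5$ in $\cC^1$ of a polynomial curve of degree at most $N$, with $|U\circ c-U_0|\le w^{1/N}$, $|V(c(0))|\le\frac12$, and $\max|V\circ c|\ge w^{-1/N}$.
\end{enumerate}
Both $(\mathrm L_N)$ and $(\mathrm V_N)$ are internal and become weaker as $N$ grows. In the next two lemmas $\rho:=w$ is infinitesimal.

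\begin{lemma}\label{lem:LV}
The box $Q$ satisfies $(\mathrm L_N)$ or $(\mathrm V_N)$ for some standard $N$.
\end{lemma}

\begin{proof}
Suppose that $(\mathrm V_N)$ fails for all standard $N$. Then it fails for some infinite $N$. Fix $U_0$ for which it fails.

For $i\ge1$ let $\theta_i:=\alpha/(10i)$ and $m_i:=\lceil5/\theta_i\rceil$. Apply Lemma~\ref{lem:basic} with $k(i):=\max\{k_0(m_i),m_i^2\}$, where $k_0$ is from Proposition~\ref{prop:flex} for the coordinates $(u,v)$. Let $n$ be the resulting integer, and put $\eta:=\theta_n$. For $|V_0|\le\frac15$ the function
\[
 f:=\chi\big((U-U_0)/\rho^\eta\big)\,\chi\big((V-V_0)/\rho^\eta\big)
\]
has $[f]_\alpha\ge\rho^{-\alpha}$. So there are $1\le i\le n$ and $c\in\Gamma_{k(i)}$ with $|(f\circ c)^{(i)}(0)|\gtrsim\rho^{-\alpha}$. In particular, $c(0)$ lies in the support of $f$. Put $\theta:=\theta_i$, and let $\bar c$ be the Taylor polynomial of $c$ of order $k(i)-1$. On $|t|\le\rho^\theta$ it is within $\rho^{5/\theta}$ of $c$ in $\cC^1$.

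Let $\tau\le\rho^\theta$ be maximal such that $U\circ\bar c$ stays within $\frac14$ of its initial value on $[-\tau,\tau]$. Put $\nu(t):=V(\bar c(\tau t))$. By Markov's inequality, the derivatives of standard order of $U(\bar c(\tau t))$ are $\lesssim1$ on $I$, and those of $\nu$ are $\lesssim\rho^{-1}$. Let $s\le1$ be maximal such that $|\nu-\nu(0)|\le\frac14$ on $[-s,s]$. Interpolation between $\nu$ and its derivatives of high order gives $|\nu^{(j)}|\lesssim s^{-j}$ there. Hence $\rho^{-\alpha}\lesssim(\rho^\eta s\tau)^{-i}$, so that
\begin{equation}\label{eq:stau}
 s\tau\lesssim\rho^{9\theta}.
\end{equation}

Suppose that $s\le\rho^{2a}$ for a standard $a>0$. On $I$, the function $\nu(\rho^at)$ is within $\rho$ of a polynomial of standard degree, which varies by at least $\frac15$ on $|t|\le\rho^a$. By Markov's inequality its maximum on $I$ is $\gtrsim\rho^{-a}$. So $t\mapsto c(\tau\rho^at)$ is a curve as in $(\mathrm V_N)$ for $U_0$, a contradiction.

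Thus $s\approx1$, and $\tau\ll\rho^\theta$ by \eqref{eq:stau}. In particular, $U\circ\bar c$ does vary by $\frac14$ on $[-\tau,\tau]$. Let $\Phi:=(u/\ell,v/\ell)$ and $\sigma_0:=\rho^{3/\theta}$. Then $t\mapsto\Phi(c(\tau t))$, $|\tau t|\le\rho^\theta$, is a ray with model $\Phi(\bar c(\tau t))$. Its order is at most $1/\theta$, since the $j$-th coefficient is at most $\rho^{\theta j-1}$. For $|t|\le s$ the model lies in $\{|U|\le\frac45,\ |V|\le\frac12\}$.

Let $c_j$ be the ray so obtained for $V_0=j\rho^{\eta^2/2}$. After thinning, $i$ and the order do not depend on $j$. We check (a)--(d) with $w_0:=w/(4\ell)$.

Within time $\lesssim\rho^{\eta\theta}$ the model of $c_j$ reaches a point $z_j$ on one of the two lines $x=U_0\pm2\rho^\eta$. Meanwhile $\nu$ changes by $\lesssim\rho^{\eta^2}$. So the points $z_j$ on either line are $\gtrsim\rho^2$ apart. If $c_{j'}\sim_{\sigma_0}c_j$, then by Lemma~\ref{lem:strands}(1) the point $z_{j'}$ is within $\lesssim\sigma_0^\theta=\rho^3$ of one of finitely many points determined by $c_j$. This gives (d).

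Since $s\approx1$, each model has a real strand $g_j$ in $\{|U|\le\frac45,\ |V|\le\frac12\}$ over an interval of regular values of length $\approx1$. After thinning, the middle thirds of these intervals have a common point $x_0$. Translate $\Phi$ so that $x_0$ becomes $0$. Then (a), (b), and (c) hold, with $\omega_j$ the model of $c_j$ and $G$ the segment $\{U=x_0,\ |V|\le\frac34\}$.

Apply Proposition~\ref{prop:comb} with the function $m\mapsto k_0(\max\{m,m_i\})$ and any mild $R_0\ge1$. Let $m$ be the resulting type and $m':=\max\{m,m_i\}$. Take $q:=k_0(m')$ rays, restrict them to the time between $G$ and the common cut, and rescale this time to $[0,1]$. As curves in $X$ they satisfy the hypotheses of Proposition~\ref{prop:flex} with $m'$. So, for each mild $R_0$, there is a standard $N$ such that an $(N,w)$-arc of diameter at least $\ell R_0/3$ meets $Q^\circ$.

Let $\ell R(N)$ be the supremum of the diameters of the $(N,w)$-arcs that meet $Q^\circ$. We have shown that the numbers $R(N)$, with $N$ standard, have no mild upper bound. By (N1) one of them is $\gg1$, which gives $(\mathrm L_N)$ for a standard $N$.
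\end{proof}

\begin{lemma}\label{lem:VW}
For standard $N$, property $(\mathrm V_N)$ implies $(\mathrm W_{3N})$.
\end{lemma}

\begin{proof}
Let $0<\eta<1/(2N)$ be standard. Let $\tilde\phi$ be a Taylor polynomial of $\phi$, of standard degree, with $|\phi-\tilde\phi|\le w^2$ for $|u|\le\ell w^\eta$. We now interchange the roles of the axes and put
\[
 \Phi=(x,y):=\Big(\frac{v-\tilde\phi(u)}{w^{1-1/(2N)}},\ \frac{u}{\ell w^\eta}\Big),\qquad \sigma_0:=w^{1/(2N)},\qquad w_0:=\tfrac14 .
\]
Let $G:=\{|x|\le\frac34\sigma_0,\ |y|\le1\}\subseteq\Phi(Q)$. For $y_j:=jw^\eta\in[-\frac12,\frac12]$ take the curve $c$ from $(\mathrm V_N)$ with $U_0=y_jw^\eta$. Then $\Phi\circ c$ starts in $G$, satisfies $|y-y_j|\le\sigma_0$, and reaches $|x|\gg1$. It is within $\lesssim w^3$ in $\cC^1$ of a polynomial curve. Rescale time so that the largest non-constant coefficient of the abscissa has modulus $1$. We obtain rays $c_j$ that satisfy (a)--(d) with $\omega_j(t):=(t,y_j)$.

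Proposition~\ref{prop:comb} gives two rays $a_j$ and $a_{j'}$ from $G$ to a common cut at $\pm x\ge2$. By Lemma~\ref{lem:strands}(1), at mild times they stay within $\lesssim\sigma$ of the lines $y=y_j$ and $y=y_{j'}$. These lines are at distance $\gg\sigma$ and at least $w^\eta$. By (T1), $Y$ contains all points outside $G$ with $0\le\pm x\le1$ and $y$ in the middle half between $y_j$ and $y_{j'}$. Since $G\subseteq Y$, this gives the inclusion in $(\mathrm W_{3N})$ with $3\eta$ in place of $\eta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:box}]
Consider the internal statement that every box of width at most $1/N$ satisfies $(\mathrm L_N)$ or $(\mathrm V_N)$. By Lemma~\ref{lem:LV} it holds for all infinite $N$, and hence for a standard $N$. Now apply Lemma~\ref{lem:VW} and replace $N$ by $3N$.
\end{proof}

\subsection{End of the proof}

By Lemma~\ref{lem:basic}, it remains to show that $X$ is polynomially accessible. Let $r$ be infinitesimal. Call a point \emph{reached} if it lies in $\cH^M_{M,r}(X_r)$ for some standard $M$. By (N1) we have the following rule. Let $p$ be an $(M,r)$-plot with $M$ standard, and suppose that the parameters of reached points are $r^\eta$-dense for a standard $\eta>0$. Then all points of $p(I^2)\cap X^\circ$ are reached.

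Let $N$ be as in Proposition~\ref{prop:box} and $A:=4N^2$. The \emph{weight} of a box is $\ell^Aw$. We claim that the center of every box whose weight is not $r$-negligible is reached.

If $w\ge2r$, the center lies in $X_r$. So let $w<2r$. We shall deduce the claim for $Q$ from the claim for all boxes whose weight is larger by a factor of at least $w^{-1/(3N)}\ge(2r)^{-1/(3N)}$. Since weights are bounded, this is a finite induction. As $w$ is not $r$-negligible, each $(M,w)$-plot with $M$ standard is an $(M',r)$-plot with $M'$ standard.

Fix a standard $\eta>0$ that is small in terms of $N$. Let $\tilde\phi$ be as in the proof of Lemma~\ref{lem:VW}, and consider the plot
\[
 p(t):=\big(\ell w^\eta t_1,\ \tilde\phi(\ell w^\eta t_1)+\tfrac12wt_2\big)
\]
through the center of $Q$. The image of each square of side $4w^\eta$ in $I^2$ contains a box $Q'$ of length $\ell w^{2\eta}$ and width $w^{1+2\eta}$. By the rule, it suffices to find a reached point in each such $Q'$.

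\emph{Suppose that $Q'$ satisfies $(\mathrm L_N)$.} Let $h$ be the arc and $D\ge\ell w^{2\eta-1/N}$ its diameter. Let $t$ have distance at least $w^\eta$ from $T\cup\{\pm1\}$ and from the complex zeros of the component of $h'$ of largest norm. Such $t$ are $Cw^\eta$-dense. We have $|h'(t)|\ge Dw^{N\eta}/C$, while $|h''|\le CD$ on a complex neighborhood of $I$. So near $h(t)$ the arc is a graph over its tangent line, of a function that is holomorphic, with derivative bounded by $1$, on a disk of radius $2Dw^{3N\eta}$. By \eqref{eq:plot}, $\delta\ge w^{2N}$ on this part of the arc. By Cauchy's estimates, $h(t)$ is the center of a box of length $Dw^{3N\eta}\ge\ell w^{-1/(2N)}$ and width $w^{2N}$. Its weight is at least $\ell^A$, so $h(t)$ is reached. By the rule, the points of $h$ in the interior of $Q'$ are reached.

\emph{Suppose that $Q'$ satisfies $(\mathrm W_N)$.} The middle vertical segment of the region in $(\mathrm W_N)$ starts in the interior of $Q'$, and it is an $(M,w)$-arc for a standard $M$. Put $a:=\ell w^{3\eta}$ and $b:=w^{1-1/(2N)}$. All points of the segment, except for a fraction $w^\eta$ near its ends, are centers of subsets of $X$ that are defined like a box of length $a$ and width $b$. If $b\le a$, such a set is a box. If $b>a$, it contains a concentric upright rectangle, which is a box of length $b/2$ and width $a/2$. In both cases the weight is at least $2^{-A-1}a^Ab\ge\ell^Aw\cdot w^{-1/(3N)}$. So these points are reached, and so is the starting point of the segment. The claim is proved.

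Each point of $X_{r^2}$ is the center of a square box with $\ell=w=r^2/2$, so it is reached. Hence \eqref{eq:PA} holds for every infinite $N$, and by underspill for a standard one. Theorem~\ref{A} is proved. \qed

\section{Examples}\label{sec:ex}

By Theorem~\ref{A}, an admissible Jordan domain has the following property for some $N$ and all small $r$:
\begin{equation}\label{eq:links}
 \parbox{0.8\textwidth}{each point of $X_{r^2}$ is joined to $X_r$ by at most $N$ polynomial arcs in $X$ of degree at most $N$.}
\end{equation}
Such a path can wind only a bounded number of times about any point.

\begin{example}
Let $X$ be the closed von Koch snowflake. One of the four similarities that generate a side rotates by $\pi/3$. Near its fixed point $z\in\partial X$ it preserves both $X$ and the complement. So the complement contains an invariant path tending to $z$, whose argument changes by a fixed non-zero amount in each period. A path in $X$ from distance $Cr^2$ to distance $r$ from $z$ must therefore wind at least $c\log\frac1r$ times about $z$. By self-similarity, $X_{r^2}$ has points within $Cr^2$ of $z$. Thus \eqref{eq:links} fails. For each $\alpha>0$ there is an arc-smooth function on $X$ that is not $\alpha$-H\"older.
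\end{example}

\begin{example}
For $\kappa>0$ let $\Theta(s):=(\log\log\frac1s)^\kappa$ and
\[
 X:=\{0\}\cup\big\{se^{i\vartheta}:0<s\le\tfrac1{100},\ |\vartheta-\Theta(s)|\le\tfrac\pi4\big\}.
\]
This is a bi-Lipschitz image of a circular sector, so it is H\"older connected. If $\kappa>1$, then $\Theta(Cr^2)-\Theta(r)\to\infty$, and \eqref{eq:links} fails.

Let $\kappa\le1$, and let $z\in X^\circ$ with $s:=|z|\ge r^2$. If $s\ge r^{1/2}$, then $z$ is the vertex of a cone in $X$ with fixed opening and length comparable to $s$. So $z\in\cH_{N,r}(X_r)$ for a fixed $N$. If $s<r^{1/2}$, consider the segment $z+te^{i\Theta(s)}$, $0\le t\le s^{0.9}$. Along it $\Theta$ changes by less than $\frac18$, and $\delta\ge ct$. All but a fraction $Cr^{1/40}$ of its points have modulus at least $s^{0.95}$. Hence a bounded number of rounds produces $X_{r^2}$.

So $X$ is admissible if and only if $\kappa\le1$. Since $\Theta$ is unbounded, no curve in $X$ has a limiting direction at $0$, and every smooth curve is infinitely flat there.
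\end{example}

\subsection{Open problem}

The proof of necessity uses the topology of $X$ through (T1)--(T3). We have not obtained a necessary and sufficient condition for multiply connected planar sets or in dimension $d\ge3$. In particular, we do not know whether (3) implies (1) in Theorem~\ref{A} for all simple fat compact subsets of $\R^d$.

\end{document}
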